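\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Aut}{\operatorname{Aut}^+}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Strong 1-boundedness for quantum permutation groups]{Strong 1-boundedness for quantum permutation groups and quantum automorphism groups}
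\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the von Neumann algebra of Wang's quantum permutation group $S_N^+$ is strongly $1$-bounded, and hence not a free group factor, for every $N\geq5$. The same holds for the quantum automorphism group of any finite-dimensional C$^*$-algebra $B$ of dimension $N\geq 5$ with its Plancherel trace. This was previously known when $N$ is a perfect square. The proof has two steps. First, separability of $B$ reduces the linearized defining relations to the operator $1-u$, where $u$ is the fundamental representation. Second, the spectral measure of $u$ depends only on the representation category, and we find it in closed form by counting rotation invariant noncrossing partitions. As a complement, we use the description of $U_n^+$ as a glued free product to decompose its von Neumann algebra as a free product, and to show that its canonical generators have free entropy dimension $2$.
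\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The von Neumann algebras of free quantum groups resemble the free group factors in many ways, and a basic problem is to decide which of them are free group factors. For the quantum permutation groups $S_N^+$ of Wang \cite{Wang}, the resemblance is close. The algebra $L^\infty(S_N^+)$ is non-injective for $N\geq5$ and has the Haagerup property, and for $N\geq8$ Brannan \cite{Bra} showed that it is a full solid factor. Free entropy dimension alone cannot settle the problem: the free group factors are now known to be mutually isomorphic \cite{OAI,Shl26}, so it depends on the choice of generators. Jung's \emph{strong $1$-boundedness} \cite{Jung07}, on the other hand, is an invariant of tracial von Neumann algebras, and free group factors do not have it.

A criterion of Jung \cite{Jung16} and Shlyakhtenko \cite{Shl21} derives strong $1$-boundedness from the vanishing of the first $\ell^2$-Betti number together with a determinant condition on the linearized relations. Brannan and Vergnioux \cite{BV} verified the determinant condition for the free orthogonal quantum groups $O_n^+$ by a spectral analysis of the quantum Cayley tree, and Elzinga \cite{Elz} treated their symplectic versions. Brannan, Elzinga, Harris and Yamashita \cite{BEHY} then related the quantum automorphism groups $\Aut(B)$ and $\Aut(B')$ by finite crossed products whenever $\dim B=\dim B'$. Starting from $B'=M_n(\C)$, they obtained strong $1$-boundedness when $\dim B$ is a square. To our knowledge, all other dimensions have remained open, beginning with $S_5^+$. The $\ell^2$-Betti numbers vanish in these cases too, by Kyed, Raum, Vaes and Valvekens \cite{KRVV}, so the missing ingredient is the determinant condition.

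Our approach is modelled on the work of Baraquin, Franz, Gerhold, Kula and Tobolski \cite{BFGKT} on free unitary quantum groups, which builds on that of Bichon \cite{Bic}. They obtain a resolution of the counit for special parameters from a glued free product. They then reach all generic parameters by observing that its differentials can be carried along monoidal equivalences. We apply this principle to an analytic property of a differential, namely its spectral measure near zero, in place of exactness. Our main result is the following.

\begin{mainresult}\label{thm:A}
Let $B$ be a finite-dimensional C$^*$-algebra with $\dim B\geq5$, equipped with its Plancherel trace. Then $L^\infty(\Aut(B))$ is strongly $1$-bounded. In particular, for every $N\geq5$, the algebra $L^\infty(S_N^+)$ is neither a free group factor nor a free product of two diffuse tracial von Neumann algebras.
\end{mainresult}

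In Section \ref{sec:linear} we show that the linearized relations are governed by a single unitary, a copy of the fundamental representation $u\in M_N(L^\infty(\Aut(B)))$. Its moments are Frobenius--Schur indicators, so they can be computed in the representation category, where it no longer matters whether $N$ is a square. This is done in Section \ref{sec:spectral}.

\begin{mainresult}\label{thm:B}
Let $N=\dim B\geq4$. The spectral measure of the fundamental representation of $\Aut(B)$, normalized to have total mass $N$, is
\[
\mu=2\delta_1+(N-2-2\cos\theta)\,\frac{d\theta}{2\pi}
\]
on the unit circle $\{e^{i\theta}:-\pi<\theta\leq\pi\}$.
\end{mainresult}

The atom is accounted for by inner derivations, and the boundedness of the density gives the determinant condition (Section \ref{sec:bounded}). The argument does not use \cite{BV}, and it gives a short new proof of the main theorem of that paper.

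Finally, in Section \ref{sec:glued} we turn to the glued free product itself. For the canonical generators of $U_n^+$, the estimate $1\leq\delta_0\leq 2$ on the free entropy dimension is known. The value $2$ is suggested, but not proved, in the introduction of \cite{BEHY}.

\begin{mainresult}\label{thm:C}
For every $n\geq2$ there is a trace preserving isomorphism
\[
L^\infty(U_n^+)\cong L^\infty(\Aut(M_n(\C)))*L(\Z),
\]
and the canonical generators of $L^\infty(U_n^+)$ have free entropy dimension $\delta_0=2$.
\end{mainresult}

We do not decide whether $L^\infty(U_n^+)$ is a free group factor for $n\geq3$.

\section{Preliminaries}

\subsection{Notation and basic definitions}

We write $\Tr$ for the usual, non-normalized trace of a matrix. Let $(M,\tau)$ be a tracial von Neumann algebra. We put
\[
\cN=M\,\overline\otimes\,M^{\op},\qquad \cH=L^2(\cN),
\]
and regard $\cH$ as an $M$-bimodule by $a\zeta b=(a\otimes b^{\op})\zeta$. Matrices over $\cN$ act on the spaces $\cH^m$ by left multiplication, and they commute with the right action of $\cN$. The Murray--von Neumann dimension of a closed right $\cN$-submodule is denoted by $\dim_\cN$, so that $\dim_\cN\cH^m=m$. If a bounded $\cN$-linear map is injective on a closed submodule $L$, then the closure of the image of $L$ has the same dimension as $L$.

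Spectral measures of normal elements of $M_m(M)$ are taken with respect to $\Tr\otimes\tau$, and likewise for $\cN$.

For a compact quantum group $G$, we write $\Pol(G)$ for its Hopf $*$-algebra, $\Delta$ and $S$ for the comultiplication and the antipode, and $\tau$ for the Haar state. All quantum groups below are of Kac type, so $\tau$ is a faithful normal trace on $L^\infty(G)$.

\subsection{The quantum groups $\Aut(B)$}

Let $B$ be a C$^*$-algebra of finite dimension $N$. Let $\psi(b)$ be the trace of the operator of left multiplication by $b$ on $B$. Thus $\psi/N$ is the \emph{Plancherel trace}. We give $B$ the inner product $\psi(a^*b)$ and fix an orthonormal basis $e_1,\dots,e_N$ of self-adjoint elements.

\begin{lemma}\label{lem:sep}
For all $b\in B$,
\[
\sum_j be_j\otimes e_j=\sum_j e_j\otimes e_jb,\qquad \sum_je_j^2=1,\qquad\sum_j\psi(e_j)^2=N.
\]
\end{lemma}

\begin{proof}
The coefficients of $e_k\otimes e_l$ on the two sides of the first equation are $\psi(e_kbe_l)$ and $\psi(e_le_kb)$, which agree. The second equation follows from $\psi(b\sum_je_j^2)=\sum_j\psi(e_jbe_j)=\psi(b)$, where the last step is the definition of $\psi$. The third sum is the squared norm of $1\in B$.
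\end{proof}

\begin{definition}[\cite{Wang}]
The Hopf $*$-algebra $\Pol(\Aut(B))$ is the universal unital $*$-algebra with generators $u_{ij}$, $1\leq i,j\leq N$, such that
\[
\alpha\colon B\to B\otimes\Pol(\Aut(B)),\qquad\alpha(e_j)=\sum_ie_i\otimes u_{ij},
\]
is a unital $*$-homomorphism satisfying $(\psi\otimes\id)\alpha(b)=\psi(b)1$. For $B=\C^N$ one obtains $S_N^+$.
\end{definition}

The entries of $u=(u_{ij})$ are self-adjoint, $u$ is unitary with $u^*=u^t$, and
\[
\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad S(u_{ij})=u_{ji}.
\]
We use the same letters $u$ and $\alpha$ for a closed quantum subgroup $G\subset\Aut(B)$, and we put $\chi=\sum_iu_{ii}$. The matrix with entries $\tau(u_{i_1j_1}\cdots u_{i_kj_k})$ is the orthogonal projection $P_k$ of $B^{\otimes k}$ onto the space $\Fix(u^{\otimes k})$ of invariant vectors. We call $G$ \emph{ergodic} if $\Fix(u)=\C1$, that is, if
\begin{equation}\label{eq:ergodic}
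(\id\otimes\tau)\alpha(b)=N^{-1}\psi(b)1\qquad(b\in B).
\end{equation}

For a noncrossing partition $p$ of $\{1,\dots,k\}$, define $T_p\in B^{\otimes k}$ by
\[
\langle T_p,\,b_1\otimes\dots\otimes b_k\rangle=\prod_{\{i_1<\dots<i_r\}\in p}\psi(b_{i_1}\cdots b_{i_r}).
\]
We need Banica's description of the representation category, in its formulation by partitions.

\begin{theorem}[\cite{Ban99}, see also \cite{FP}]\label{thm:banica}
Let $N\geq4$ and $G=\Aut(B)$. The vectors $T_p$, where $p$ runs through the noncrossing partitions of $\{1,\dots,k\}$, form a basis of $\Fix(u^{\otimes k})$.
\end{theorem}

In particular, $\Aut(B)$ is ergodic. Moreover, the moments $\tau(\chi^k)=\Tr(P_k)$ are the Catalan numbers, so $\|\chi\|=4$ in $L^\infty(\Aut(B))$.

\subsection{Strong $1$-boundedness via relations}

A tracial von Neumann algebra is strongly $1$-bounded if its $1$-bounded entropy in the sense of Hayes \cite{Hay} is less than $+\infty$. We will not need the definition. Free group factors are not strongly $1$-bounded. More generally, neither is a free product of two diffuse Connes embeddable algebras \cite{Jung07,CIK}.

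We use the criterion of Jung and Shlyakhtenko in the form given by Hayes, Jekel and Kunnawalkam Elayavalli. Let $x_1,\dots,x_m\in M$ be self-adjoint, and let $f$ be a finite tuple of noncommutative polynomials. For $z\in\cH^m$, let $\partial f(x)z$ be the formal derivative of $f$ at $x$ in the direction $z$, computed with the bimodule structure of $\cH$.

\begin{theorem}[{\cite{Jung16,Shl21}, \cite[Theorem 1.2]{HJK}}]\label{thm:JS}
Suppose that $x_1,\dots,x_m$ generate $M$ and that $f(x)=0$. Define an operator $D$ on $\cH^m$ by
\[
Dz=\Bigl(\sum_i(x_iz_i-z_ix_i),\ \partial f(x)z\Bigr),
\]
and let $\mu_{|D|}$ be the spectral measure of $|D|\in M_m(\cN)$. If $\mu_{|D|}(\{0\})=0$ and $\int|\log t|\,d\mu_{|D|}(t)<\infty$, then $M$ is strongly $1$-bounded.
\end{theorem}

\section{Spectral measure for $\Aut(B)$}\label{sec:spectral}

Let $\rho$ be the cyclic shift $b_1\otimes\dots\otimes b_k\mapsto b_2\otimes\dots\otimes b_k\otimes b_1$ on $B^{\otimes k}$. For semisimple Hopf algebras, the next formula is the familiar description of higher Frobenius--Schur indicators \cite{KSZ}, and the same computation works here.

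\begin{proposition}\label{prop:indicator}
Let $G\subset\Aut(B)$ be a closed quantum subgroup and $k\geq1$. Then $\rho$ preserves $\Fix(u^{\otimes k})$, and
\[
(\Tr\otimes\tau)(u^k)=\Tr\bigl(\rho|_{\Fix(u^{\otimes k})}\bigr).
\]
\end{proposition}

\begin{proof}
Since $\tau$ is a trace, $\rho$ commutes with $P_k$. Furthermore,
\[
(\Tr\otimes\tau)(u^k)=\sum_{i_1,\dots,i_k}\tau(u_{i_1i_2}u_{i_2i_3}\cdots u_{i_ki_1})=\Tr(P_k\rho).\qedhere
\]
\end{proof}

On invariant vectors, $\rho$ is the rotation defined by the self-duality $\sum_je_j\otimes e_j$ of $u$. The right-hand side is therefore preserved by monoidal equivalences that match the fundamental representations, as in \cite{NS}. For $G=\Aut(B)$ we can evaluate it directly.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Because $\psi$ is a trace, $\rho$ permutes the basis vectors $T_p$ of Theorem \ref{thm:banica} by rotating $p$ one step. Hence $(\Tr\otimes\tau)(u^k)$ is the number of noncrossing partitions of $\Z/k\Z$ that are invariant under translation.

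A translation invariant partition consists of the cosets of a subgroup $d\Z/k\Z$, where $d$ divides $k$. If $1<d<k$, the blocks containing $\{0,d\}$ and $\{1,d+1\}$ cross. Only the cases $d=1$ and $d=k$ remain, and they coincide when $k=1$. Thus
\[
(\Tr\otimes\tau)(u^k)=\begin{cases}N&k=0,\\1&k=\pm1,\\2&|k|\geq2,\end{cases}
\]
where the negative powers are obtained by taking adjoints. These are the moments of the stated measure.
\end{proof}

\begin{example}[The case $N=4$]
For $B=M_2(\C)$ we have $\Aut(B)=SO(3)$, and $u$ has eigenvalues $1,1,e^{\pm i\theta}$. Theorem \ref{thm:B} is then Weyl's integration formula. For $N\geq5$, the density is positive at $\theta=0$, so $1-u$ has no spectral gap above its kernel.
\end{example}

\begin{example}[The determinant]
From $\log|1-e^{i\theta}|=-\sum_{k\geq1}k^{-1}\cos k\theta$ we get
\[
\int_{\lambda\neq1}\log|1-\lambda|\,d\mu(\lambda)=1 .
\]
So the Fuglede--Kadison determinant of $1-u$ on the complement of its kernel equals $e$, for every $N\geq4$.
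\end{example}

\section{Linearized relations for $\Aut(B)$}\label{sec:linear}

In this section, $G\subset\Aut(B)$ is an ergodic closed quantum subgroup and $M=L^\infty(G)$. We take the $N^2$ self-adjoint generators $u_{ij}$. We let $f$ consist of the polynomial relations expressed by
\[
\alpha(e_j)\alpha(e_k)-\alpha(e_je_k)=0,\qquad(\psi\otimes\id)\alpha(e_j)-\psi(e_j)1=0,
\]
where the first family is expanded in the basis $(e_i)$.

The Hilbert space $B\otimes\cH$ is a bimodule over $B\otimes M$. We identify it with $\cH^N$ by writing $\xi=\sum_ie_i\otimes\xi_i$. We also identify $z=(z_{ij})\in\cH^{N^2}$ with the linear map
\[
z\colon B\to B\otimes\cH,\qquad z(e_j)=\sum_ie_i\otimes z_{ij}.
\]
The operator $D$ of Theorem \ref{thm:JS} then has three components:
\begin{align*}
D_0z&=\sum_{i,j}(u_{ij}z_{ij}-z_{ij}u_{ij}),\\
(D_1z)(a,b)&=z(a)\alpha(b)+\alpha(a)z(b)-z(ab),\\
(D_2z)(b)&=(\psi\otimes\id)z(b).
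\end{align*}
Here $a$ and $b$ run through the basis $(e_j)$, and we extend the formulas linearly to all of $B$. Define bounded $\cN$-linear maps $d\colon B\otimes\cH\to\cH^{N^2}$ and $s\colon\cH^{N^2}\to B\otimes\cH$ by
\[
(d\xi)(b)=\alpha(b)\xi-\xi\alpha(b),\qquad sz=\sum_j\alpha(e_j)z(e_j).
\]

The first lemma is the standard proof that derivations of a separable algebra are inner, with the error term retained. For $S_N^+$, a corresponding parametrization of cocycles by $N$ vectors is due to Franz, Kula and Skalski \cite{FKS}.

\begin{lemma}\label{lem:homotopy}
For all $z\in\cH^{N^2}$ and $b\in B$,
\[
z(b)-(dsz)(b)=\sum_j\alpha(e_j)\,(D_1z)(e_j,b).
\]
\end{lemma}

\begin{proof}
By the first two equations of Lemma \ref{lem:sep},
\begin{align*}
\alpha(b)\,sz&=\sum_j\alpha(be_j)z(e_j)=\sum_j\alpha(e_j)z(e_jb)\\
&=\sum_j\alpha(e_j)\bigl(z(e_j)\alpha(b)+\alpha(e_j)z(b)-(D_1z)(e_j,b)\bigr)\\
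&=(sz)\,\alpha(b)+z(b)-\sum_j\alpha(e_j)(D_1z)(e_j,b).\qedhere
\end{align*}
\end{proof}

To describe the remaining components, consider the map
\[
\pi\colon\Pol(G)\to\cN,\qquad\pi(a)=a_{(1)}\otimes S(a_{(2)})^{\op},
\]
in Sweedler notation. It is multiplicative because $S$ is anti-multiplicative. On generators it is given by
\[
\pi(u_{ik})=\sum_ju_{ij}\otimes u_{kj}^{\op},
\]
so it preserves the involution. Invariance of the Haar state gives $(\tau\otimes\tau)\pi=\tau$. Hence $\pi$ extends to a trace preserving embedding of $M$ into $\cN$. Applying it entrywise, we put
\[
W=\pi(u^*)\in M_N(\cN).
\]
This is a unitary, and $|1-W|$ has the same spectral measure as $|1-u|$.

\begin{lemma}\label{lem:W}
The following statements hold.
\begin{enumerate}
\item $\|D_2d\xi\|=\|(1-W)\xi\|$ for all $\xi\in B\otimes\cH$.
\item $d(1\otimes\zeta)=D_0^*\zeta$ and $W(1\otimes\zeta)=1\otimes\zeta$ for all $\zeta\in\cH$.
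\item $D_0D_0^*=2N-2\pi(\chi)$.
\item $\dim_\cN\ker d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define operators $L$ and $R$ on $\cH^N$ by
\[
(L\xi)_j=\sum_iu_{ij}\xi_i,\qquad(R\xi)_j=\sum_i\xi_iu_{ij}.
\]
Since $\psi(e_ie_k)=\delta_{ik}$, we have $D_2d=L-R$. Moreover,
\[
(R^*R)_{ki}=1\otimes\Bigl(\sum_ju_{ij}u_{kj}\Bigr)^{\op}=\delta_{ik},
\]
so $R$ is a unitary in the finite algebra $M_N(\cN)$. Finally,
\[
(R^*L)_{ki}=\sum_ju_{ij}\otimes u_{kj}^{\op}=\pi(u_{ik})=W_{ki}.
\]
Thus $D_2d=R(W-1)$.

(2) Both $d(1\otimes\zeta)$ and $D_0^*\zeta$ have the components $u_{ij}\zeta-\zeta u_{ij}$. As $\sum_i\psi(e_i)u_{ij}=\psi(e_j)1$ is a scalar, $D_2d(1\otimes\zeta)=0$. Now apply (1).

(3) Using $\sum_{i,j}u_{ij}^2=N$, we find
\[
D_0D_0^*=\sum_{i,j}(u_{ij}\otimes1-1\otimes u_{ij}^{\op})^2=2N-2\sum_{i,j}u_{ij}\otimes u_{ij}^{\op}=2N-2\pi(\chi).
\]

(4) Put $E\xi=\sum_j\alpha(e_j)\xi\alpha(e_j)$. This operator is self-adjoint. By Lemma \ref{lem:sep}, it takes values in $\ker d$ and is the identity there, so it is the orthogonal projection onto $\ker d$. View $E$ as an element of $\operatorname{End}(B)\otimes\cN$. By \eqref{eq:ergodic} and Lemma \ref{lem:sep},
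\[
(\id\otimes\tau\otimes\tau)(E)=\sum_j\frac{\psi(e_j)^2}{N^2}\,\id_B=\frac1N\,\id_B,
\]
which has trace $1$.
\end{proof}

\section{Strong $1$-boundedness for $\Aut(B)$}\label{sec:bounded}

We first prove a criterion for ergodic quantum subgroups. By Proposition \ref{prop:indicator}, its hypotheses involve only the spaces $\Fix(u^{\otimes k})$ and their rotations.

\begin{theorem}\label{thm:criterion}
Let $G\subset\Aut(B)$ be an ergodic closed quantum subgroup, and let $\mu$ be the spectral measure of $u\in M_N(L^\infty(G))$. Suppose that
\[
\|\chi\|<N,\qquad\mu(\{1\})=2,\qquad\int_{\lambda\neq1}\bigl|\log|1-\lambda|\bigr|\,d\mu(\lambda)<\infty,
\]
where the norm is taken in $L^\infty(G)$. Then $L^\infty(G)$ is strongly $1$-bounded.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:linear}. The constants $C_1,C_2,C_3,C$ below do not depend on $z$, $\eta$ or $\e$.

\emph{Step 1: the kernel of $1-W$.} Put $K=\ker(1-W)$ and $c=\sqrt{2(N-\|\chi\|)}>0$. By Lemma \ref{lem:W}(3), $D_0D_0^*\geq c^2$. Hence $D_0^*$ is injective with closed range, and $\|D_0y\|\geq c\|y\|$ for all $y$ in this range.

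By Lemma \ref{lem:W}(1) and (2), $K$ contains $\ker d$ and $1\otimes\cH$. These submodules intersect trivially, because $d(1\otimes\zeta)=D_0^*\zeta$. Each has dimension $1$, so the closure of their sum has dimension $2$. Since $\dim_\cN K=\mu(\{1\})=2$, this closure is all of $K$. It follows that $d(K)$ lies in the range of $D_0^*$, and therefore
\begin{equation}\label{eq:gap}
\|D_0d\xi_0\|\geq c\,\|d\xi_0\|\qquad(\xi_0\in K).
\end{equation}

\emph{Step 2: an a priori estimate.} For $0<\eta\leq1$, let $Q_\eta$ be the spectral projection of $|1-W|$ for the interval $(0,\eta]$. We claim that there is a constant $C>0$ such that
\begin{equation}\label{eq:apriori}
Q_\eta sz=0\quad\Longrightarrow\quad\|z\|\leq C\eta^{-1}\|Dz\|.
\end{equation}
Put $\xi=sz$. Lemma \ref{lem:homotopy} gives $\|z-d\xi\|\leq C_1\|Dz\|$. By Lemma \ref{lem:W}(1),
\[
\|(1-W)\xi\|=\|D_2d\xi\|\leq\|D_2z\|+\|D_2\|\,\|z-d\xi\|\leq C_2\|Dz\|.
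\]
Let $\xi_0$ be the orthogonal projection of $\xi$ onto $K$. If $Q_\eta\xi=0$, then $\xi-\xi_0$ lies in the spectral subspace of $|1-W|$ for $(\eta,2]$, so $\|\xi-\xi_0\|\leq C_2\eta^{-1}\|Dz\|$. Consequently,
\[
\|z-d\xi_0\|\leq C_3\eta^{-1}\|Dz\|.
\]
On the other hand, \eqref{eq:gap} gives
\[
c\,\|d\xi_0\|\leq\|D_0z\|+\|D_0\|\,\|z-d\xi_0\|.
\]
The last two inequalities imply \eqref{eq:apriori}.

\emph{Step 3: comparison of spectral measures.} Put $\e_0=1/(2C)$. For $0<\e\leq\e_0$, let $L_\e$ be the spectral subspace of $|D|$ for $[0,\e]$, and take $\eta=2C\e$. If $z\in L_\e$ and $Q_\eta sz=0$, then \eqref{eq:apriori} gives $\|z\|\leq\frac12\|z\|$, so $z=0$. Thus the $\cN$-linear map $Q_\eta s$ is injective on $L_\e$. Comparing dimensions, we obtain
\begin{equation}\label{eq:compare}
\mu_{|D|}([0,\e])\leq\mu\bigl(\{\lambda:0<|1-\lambda|\leq2C\e\}\bigr).
\end{equation}
Letting $\e\to0$ shows that $\mu_{|D|}(\{0\})=0$. By Tonelli's theorem and \eqref{eq:compare},
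\[
\int_{(0,\e_0]}\log\frac{\e_0}{t}\,d\mu_{|D|}(t)=\int_0^{\e_0}\mu_{|D|}([0,\e])\,\frac{d\e}{\e}\leq\int_{0<|1-\lambda|\leq1}\log\frac1{|1-\lambda|}\,d\mu(\lambda)<\infty.
\]
As $D$ is bounded, Theorem \ref{thm:JS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The quantum group $\Aut(B)$ is ergodic, and $\|\chi\|=4<N$. By Theorem \ref{thm:B}, $\mu(\{1\})=2$ and the rest of $\mu$ has a bounded density. So Theorem \ref{thm:criterion} shows that $L^\infty(\Aut(B))$ is strongly $1$-bounded.

This algebra is Connes embeddable by \cite[Theorem B]{BEHY}. If it were a free product of two diffuse tracial algebras, it would be a factor, so the free product trace would be the Haar trace. Both free factors would then be Connes embeddable, and their free product would not be strongly $1$-bounded. This contradiction also excludes the free group factors.
\end{proof}

\begin{remark}
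For $\Aut(B)$, inequality \eqref{eq:compare} gives the linear bound $\mu_{|D|}([0,\e])\leq CN\e$ for $\e\leq\e_0$. This is stronger than the determinant condition.
\end{remark}

\begin{example}[Free orthogonal quantum groups]
For $n\geq3$, the algebra $L^\infty(\Aut(M_n(\C)))$ is a subfactor of index $2$ in $L^\infty(O_n^+)$. Strong $1$-boundedness passes in both directions along finite index inclusions of II$_1$ factors \cite{BEHY}. Theorem \ref{thm:A} thus recovers the theorem of Brannan and Vergnioux \cite{BV}.
\end{example}

\section{Glued free products and free entropy dimension for $U_n^+$}\label{sec:glued}

Fix $n\geq2$. Let $x=(x_{ij})$ be the matrix of self-adjoint generators of $Q=L^\infty(O_n^+)$, and let $v$ be a Haar unitary that is free from $Q$. We use three results of Banica.
\begin{enumerate}
\item The elements $y_{ij}=x_{ij}v$ have the same joint $*$-distribution as the canonical generators of $U_n^+$ \cite{Ban97}. This is the realization of $U_n^+$ as a glued free product.
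\item The element $\sum_ix_{ii}$ is semicircular \cite{Ban96}.
\item The even part $P\subset Q$, which is generated by the products $x_{ij}x_{kl}$, is isomorphic to $L^\infty(\Aut(M_n(\C)))$ \cite{Ban99}.
\end{enumerate}
Here \emph{even} and \emph{odd} refer to the automorphism $x\mapsto-x$ of $Q$. By (2), the element
\[
w=\operatorname{sgn}\Bigl(\sum_ix_{ii}\Bigr)
\]
is an odd self-adjoint unitary, so $Q=P\oplus Pw$.

The next proposition is the first half of Theorem \ref{thm:C}. Related decompositions for $2\times2$ parameter matrices are due to Banica \cite{Ban97} and De Commer \cite{DC}.

\begin{proposition}
The $y_{ij}$ generate the same von Neumann algebra as $P$ and $wv$. This algebra is isomorphic to $P*L(\Z)$.
\end{proposition}

\begin{proof}
We have $y_{ij}y_{kl}^*=x_{ij}x_{kl}$, so the algebra generated by the $y_{ij}$ contains $P$. The elements $wx_{ij}$ and $x_{ij}w$ lie in $P$, and $\sum_ix_{i1}^2=1$. The first claim now follows from
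\[
wv=\sum_i(wx_{i1})\,y_{i1},\qquad y_{ij}=(x_{ij}w)(wv).
\]
Since $w\in Q$ is unitary, $wv$ is again a Haar unitary that is free from $Q$. This gives the second claim.
\end{proof}

For the second half, let $\|\cdot\|_2$ be the normalized Hilbert--Schmidt norm on $M_k(\C)$. For a neighbourhood $\mathcal O$ of the $*$-distribution of $y$, let $K_\e(\mathcal O,k)$ be the least number of $\e$-balls needed to cover the corresponding space of $k\times k$ microstates. Jung's formula \cite{Jung03} states that
\begin{equation}\label{eq:jung}
\delta_0(y)=\limsup_{\e\to0}\frac1{|\log\e|}\,\inf_{\mathcal O}\,\limsup_{k\to\infty}\frac{\log K_\e(\mathcal O,k)}{k^2}.
\end{equation}
We also use Szarek's estimate \cite{Sza}: a $\|\cdot\|_2$-ball of radius $r$ meets $U(k)$ in a set of Haar measure at most $(C_0r)^{k^2}$, where $C_0$ is a universal constant.

\begin{theorem}
$\delta_0(y)=2$.
\end{theorem}

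\begin{proof}
The inequality $\delta_0(y)\leq1-\beta_0^{(2)}+\beta_1^{(2)}=2$ follows from \cite{BCV} and \cite{KR}. We prove the reverse inequality.

The algebra $P$ is Connes embeddable \cite[Theorem B]{BEHY}. So is $Q$, by the trace preserving embedding
\[
Q\to M_2(P),\qquad a+bw\mapsto\begin{pmatrix}a&b\\wbw&waw\end{pmatrix}.
\]
Hence there are self-adjoint contractions $X_{ij}\in M_k(\C)$ that converge in distribution to the $x_{ij}$ along a sequence $k\to\infty$.

Let $V_1,V_2$ be independent Haar distributed unitaries in $U(k)$. By asymptotic freeness \cite{Voi}, the tuple $Y=(V_1X_{ij}V_2)$ converges in $*$-distribution, in probability, to $(v_1x_{ij}v_2)$. Here $v_1,v_2$ are Haar unitaries such that $v_1$, $v_2$ and $Q$ are free. The limit is unitarily conjugate to $(x_{ij}v_2v_1)$, which is distributed like $y$. So for every $\mathcal O$ and all large $k$, the tuple $Y$ is a microstate with probability at least $1/2$.

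Fix $\eta>0$. Put $\Xi=\sum_iX_{ii}$, and let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $\Xi^2$. Their limit distribution has no atoms. Hence there is $\gamma>0$ such that, for large $k$, at most $\eta k^2$ pairs $(a,b)$ satisfy $|\lambda_a-\lambda_b|<\gamma$. Let $\mathcal L$ be the space of matrices that are supported on these pairs in an eigenbasis of $\Xi^2$.

Let $0<\e<1$, and let $(Z_{ij})$ be any tuple of $k\times k$ matrices. We estimate the probability of the event
\[
\mathcal E=\{(V_1,V_2):\|V_1X_{ij}V_2-Z_{ij}\|_2\leq\e\text{ for all }i,j\}.
\]
Assume that $\mathcal E$ is not empty, and fix $(V_1',V_2')\in\mathcal E$. Every $(V_1,V_2)\in\mathcal E$ satisfies $\|V_1\Xi V_2-V_1'\Xi V_2'\|_2\leq2n\e$. Since $\|\Xi\|\leq n$, multiplying by the adjoints shows that $U=V_1'^*V_1$ satisfies
\[
\|U\Xi^2-\Xi^2U\|_2\leq4n^2\e .
\]
Thus $U$ is within $4n^2\e/\gamma$ of the $\|\cdot\|_2$-unit ball of $\mathcal L$. That ball is covered by $(3/\e)^{2\eta k^2}$ balls of radius $\e$. So $V_1$ is confined to a set of Haar measure at most
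\[
(3/\e)^{2\eta k^2}\bigl(C_0(1+4n^2/\gamma)\e\bigr)^{k^2}.
\]
For large $k$ we also have $\|1-\sum_iX_{i1}^2\|_2\leq\e$, and then
\[
\Bigl\|V_2-\sum_iX_{i1}V_1^*Z_{i1}\Bigr\|_2\leq(n+1)\e\qquad\text{on }\mathcal E.
\]
Given $V_1$, this confines $V_2$ to a set of measure at most $(C_0(n+1)\e)^{k^2}$.

By Fubini's theorem, $\mathcal E$ has probability at most $C^{k^2}\e^{(2-2\eta)k^2}$, where $C$ depends only on $n$ and $\eta$. The bound holds uniformly in $(Z_{ij})$. Therefore, for all large $k$ in our sequence,
\[
K_\e(\mathcal O,k)\geq\tfrac12\,C^{-k^2}\e^{-(2-2\eta)k^2}.
\]
Now \eqref{eq:jung} gives $\delta_0(y)\geq2-2\eta$, and $\eta>0$ was arbitrary.
\end{proof}

This finishes the proof of Theorem \ref{thm:C}.

\begin{thebibliography}{99}

\bibitem{Ban96} T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris 322 (1996).

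\bibitem{Ban97} T.~Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997).

\bibitem{Ban99} T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. 314 (1999).

\bibitem{BFGKT} I.~Baraquin, U.~Franz, M.~Gerhold, A.~Kula, M.~Tobolski, \emph{Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras}, arXiv:2309.07767.

\bibitem{Bic} J.~Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013).

\bibitem{Bra} M.~Brannan, \emph{Reduced operator algebras of trace-preserving quantum automorphism groups}, Doc. Math. 18 (2013).

\bibitem{BCV} M.~Brannan, B.~Collins, R.~Vergnioux, \emph{The Connes embedding property for quantum group von Neumann algebras}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{BEHY} M.~Brannan, F.~Elzinga, S.~J.~Harris, M.~Yamashita, \emph{Crossed product equivalence of quantum automorphism groups of finite dimensional C$^*$-algebras}, arXiv:2202.04714.

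\bibitem{BV} M.~Brannan, R.~Vergnioux, \emph{Orthogonal free quantum group factors are strongly $1$-bounded}, Adv. Math. 329 (2018).

\bibitem{CIK} I.~Chifan, A.~Ioana, S.~Kunnawalkam Elayavalli, \emph{An exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. 33 (2023).

\bibitem{DC} K.~De Commer, \emph{A note on the von Neumann algebra underlying some universal compact quantum groups}, arXiv:0907.3863.

\bibitem{Elz} F.~Elzinga, \emph{Strong $1$-boundedness of unimodular orthogonal free quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 24 (2021).

\bibitem{FP} P.~Fima, L.~Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, J. Funct. Anal. 271 (2016).

\bibitem{FKS} U.~Franz, A.~Kula, A.~Skalski, \emph{L\'evy processes on quantum permutation groups}, Oper. Theory Adv. Appl. 252 (2016).

\bibitem{Hay} B.~Hayes, \emph{$1$-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. (2018).

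\bibitem{HJK} B.~Hayes, D.~Jekel, S.~Kunnawalkam Elayavalli, \emph{Vanishing first cohomology and strong $1$-boundedness for von Neumann algebras}, arXiv:2110.12324.

\bibitem{Jung03} K.~Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. 211 (2003).

\bibitem{Jung07} K.~Jung, \emph{Strongly $1$-bounded von Neumann algebras}, Geom. Funct. Anal. 17 (2007).

\bibitem{Jung16} K.~Jung, \emph{The rank theorem and $L^2$-invariants in free entropy: global upper bounds}, arXiv:1602.04726.

\bibitem{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).

\bibitem{KR} D.~Kyed, S.~Raum, \emph{On the $\ell^2$-Betti numbers of universal quantum groups}, Math. Ann. 369 (2017).

\bibitem{KRVV} D.~Kyed, S.~Raum, S.~Vaes, M.~Valvekens, \emph{$L^2$-Betti numbers of rigid C$^*$-tensor categories and discrete quantum groups}, arXiv:1701.06447.

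\bibitem{NS} S.-H.~Ng, P.~Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, Contemp. Math. 441 (2007).

\bibitem{OAI} OpenAI, \emph{An isomorphism of the free group factors}, preprint (2026).

\bibitem{Shl21} D.~Shlyakhtenko, \emph{Von Neumann algebras of sofic groups with $\beta_1^{(2)}=0$ are strongly $1$-bounded}, J. Operator Theory 85 (2021).

\bibitem{Shl26} D.~Shlyakhtenko, \emph{On the isomorphism of semicircular algebras}, arXiv:2610.19590.

\bibitem{Sza} S.~Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. 43 (1998).

\bibitem{Voi} D.~Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Int. Math. Res. Not. (1998).

\bibitem{Wang} S.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. 195 (1998).

\end{thebibliography}

\end{document}
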